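\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}

\begin{document}

\title[Strict rank growth in differential posets]{Strict rank growth in differential posets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Miller's theorem, conjectured by Stanley, that the rank sizes of an $r$-differential poset strictly increase from rank one on. The proof counts covers once and computes the length of one vector in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\geq 1$. A graded poset $P$ with least element $\hat 0$ and finite ranks $P_0,P_1,P_2,\ldots$ is \emph{$r$-differential} when
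\begin{enumerate}[(D1)]
\item every element has exactly $r$ more upper covers than lower covers;
\item any two distinct elements have as many common upper covers as common lower covers.
\end{enumerate}
Put $p_n:=|P_n|$, and let $\RR P_n$ be the Euclidean space with orthonormal basis $P_n$. The linear \emph{up} and \emph{down} maps, given on elements of $P$ by
\[
Ux:=\sum_{y\gtrdot x}y\qquad\text{and}\qquad Dx:=\sum_{w\lessdot x}w,
\]
are adjoint to one another. For $x,x'\in P_n$, the numbers $\langle DUx,x'\rangle$ and $\langle UDx,x'\rangle$ count common upper and common lower covers, respectively. So the axioms say that
\begin{equation}\label{Eq:Comm}
DU=UD+rI.
\end{equation}
Applying both sides to $v\in\RR P_n$ and pairing with $v$ gives
\begin{equation}\label{Eq:Norm}
\|Uv\|^2=\|Dv\|^2+r\|v\|^2.
\end{equation}

In particular $U$ is injective, and the rank sizes weakly increase. This was shown by Stanley~\cite{S}, who asked whether the increase is strict. Miller and Reiner~\cite{MR} settled the case of posets arising from towers of groups, and Miller settled the general case.

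\begin{theorem}[Miller~\cite{M}]\label{Thm:Main}
The rank sizes of every $r$-differential poset satisfy $p_1<p_2<p_3<\cdots$.
\end{theorem}

We know of three earlier proofs. Miller computes a column of $(DU+kI)^{-1}$, extracts from it a divisor of the last Smith entry of $DU+kI$, and compares this with Stanley's formula for the determinant when $r+k$ is a large prime. Gaetz and Venkataramana~\cite{GV} expand the orthogonal projection onto the image of $U$ as an alternating sum of the operators $U^jD^j$, and estimate certain of its entries. Nazir and Shah~\cite{NS} decompose the sum of the elements of each rank into eigenvectors of $DU$, and thereby factor $\sum p_nz^n$ as $e^{rz/(1-z)}(1-z^2)^{-1/2}$ times a series with nonnegative coefficients. The last two papers also prove stronger bounds on the gaps $p_n-p_{n-1}$; in particular, \cite{NS} shows that the gaps tend to infinity.

Each of these proofs runs through an explicit expansion involving all the lower ranks. Our purpose is to show that~\eqref{Eq:Norm} makes such expansions unnecessary. The closest earlier argument is that of~\cite{GV}, and we share its plan of showing that a suitable element with only one lower cover lies outside the image of $U$. The new observation is that if $Uv$ is a multiple of such an element, then $\|Uv\|$ is the absolute value of a single coordinate of $v$, and~\eqref{Eq:Norm} leaves no room for this. No inverse, eigenvalue, determinant or series is needed, and all $r\geq 1$ are treated at once.

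\section{The proof}

Throughout, $P$ is an $r$-differential poset. We first need a supply of elements with only one lower cover. The following fact is known, and we include its proof.

\begin{proposition}[Miller--Reiner~\cite{MR}]\label{Prop:Extend}
Suppose that $w\lessdot z$, and that $w$ and $z$ each have at most one lower cover. Then $Dy=z$ for some $y\in P$.
\end{proposition}

\begin{proof}
Since $Dz=w$, applying~\eqref{Eq:Comm} to $z$ gives
\begin{equation}\label{Eq:Count}
\sum_{y\gtrdot z}Dy=Uw+rz.
\end{equation}
By (D1), the coefficients on the right add up to at most $(r+1)+r$, and there are $r+1$ elements $y$ on the left. These cannot all have two or more lower covers, so one of them covers only $z$.
\end{proof}

Starting from $\hat 0$ and one of its $r$ upper covers, and applying the proposition repeatedly, we obtain

\begin{corollary}\label{Cor:Chain}
There are elements $t_n\in P_n$, for $n\geq0$, such that $Dt_n=t_{n-1}$ for all $n\geq 1$. \qed
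\end{corollary}

\begin{theorem}\label{Thm:Key}
Let $n\geq 2$ and $v\in\RR P_{n-1}$. If $Uv=c\,t_n$ for some $c\in\RR$, then $v=0$.
\end{theorem}

\begin{proof}
We have $c=\langle Uv,t_n\rangle=\langle v,Dt_n\rangle=\langle v,t_{n-1}\rangle$, so $v=c\,t_{n-1}+u$ with $u$ orthogonal to $t_{n-1}$. Now~\eqref{Eq:Norm} reads
\[
c^2=\|Dv\|^2+rc^2+r\|u\|^2.
\]
As $r\geq 1$, this forces $u=0$ and $Dv=0$. But then $c\,t_{n-2}=Dv=0$, so $c=0$ and $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For $n\geq 2$, Theorem~\ref{Thm:Key} says that $U$ induces an injection $\RR P_{n-1}\to\RR P_n/\RR t_n$. Hence $p_{n-1}\leq p_n-1$.
\end{proof}

\begin{remark}
Run with several chains at once, the same computation recovers the main theorem of~\cite{GV}, namely that
\[
p_n-p_{n-1}\geq 2r
\]
for $n\geq 2$ if $r\geq 3$, for $n\geq 3$ if $r=2$, and for $n\geq 4$ if $r=1$.

Indeed, when $w=\hat 0$ the coefficients in~\eqref{Eq:Count} add up to $2r$, so each of the $r$ elements of $P_1$ is the only lower cover of at least two elements. Choose two for each, and extend by Proposition~\ref{Prop:Extend}. This gives the $2r$ chains used in~\cite{GV}. They are disjoint from rank $2$ on, since each element on them determines its predecessor. Let $S$ be the set of their elements of rank $n$, and let $m(z)$ count the elements of $S$ covering $z\in P_{n-1}$. If $v\in\RR P_{n-1}$ and $Uv\in\RR S$, then
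\[
\sum_{z\in P_{n-1}}m(z)\langle v,z\rangle^2=\|Uv\|^2=\|Dv\|^2+r\|v\|^2.
\]
Here $m(z)\leq 2$ if $n=2$, and $m(z)\leq 1$ if $n\geq 3$. In the first two cases $m(z)<r$ for all $z$, so $v=0$. In the third, $Dv=0$ and $v$ is a combination of the two chain elements of rank $n-1$. Their lower covers are distinct because $n-2\geq 2$, so again $v=0$. Thus $\RR P_{n-1}$ injects into $\RR P_n/\RR S$.
\end{remark}

\section{Acknowledgements}
The chain $t_0\lessdot t_1\lessdot\cdots$ comes from~\cite{MR}, and its use for strict growth in arbitrary differential posets, along with the notation, comes from~\cite{M}. The reduction to showing that a span of chain elements meets the image of $U$ trivially is taken from~\cite{GV}. Identity~\eqref{Eq:Norm} is the standard positivity argument for the injectivity of up maps.

\end{document}
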